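\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.35}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\AG{{\rm AG}}
\def\PG{{\rm PG}}
\def\N{{\rm N}}
\def\Tr{{\rm Tr}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the geometry of the cubic norm surfaces\\ and their affine two-intersection sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E21; Secondary 51E20, 05B25, 11T24}}

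\begin{abstract}
Point sets having two intersection numbers with the lines are plentiful in projective planes, but in affine planes of odd order they have been found only when the order is a power of $9$. We consider a pencil of cubic surfaces of $\AG(3,q)$ left invariant by a cyclic group of order $q^2+q+1$. By stitching together half of its members and cutting with a plane, we obtain a set of type $\left(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\right)$ in $\AG(2,q)$ for every even power $q$ of every prime $p\equiv 3\pmod 4$.
\end{abstract}

\section{Introduction and preliminaries}

Many remarkable objects of finite geometry are singled out by having few intersection numbers with the lines. A set of points of a projective or affine plane is \emph{of type $(m,n)$}, or a \emph{two-intersection set}, if every line contains $m$ or $n$ of its points, where $m<n$ and both values occur. We disregard the trivial examples, namely a point, a projective line and their complements. In projective planes there is a large supply of such sets: Baer subplanes, unitals and maximal arcs are classical instances.

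In an affine plane the requirement is much harder to meet. If $q$ is even, the maximal arcs of Denniston \cite{Den} give sets of type $(0,n)$ in $\AG(2,q)$. If $q$ is odd, this source is ruled out by a theorem of Ball, Blokhuis and Mazzocca \cite{BBM}. In 1995 Penttila and Royle \cite{PR} classified by computer the sets of type $(3,6)$ in the affine planes of order $9$, and for a long time no other odd order was known to occur. Rodgers \cite{Rod} then found a set of type $(36,45)$ in $\AG(2,81)$. His conjecture that similar sets exist in all the planes $\AG(2,3^{2e})$ was proved by Feng, Momihara and Xiang \cite{FMX} and by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR}. As far as we know, it has remained open whether an affine plane whose order is odd and not a power of $3$ can contain a two-intersection set. We answer this question in the affirmative, for every characteristic $p\equiv3\pmod 4$.

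Our approach resembles the construction of quasi-Hermitian surfaces by Lavrauw, Lia and Pavese \cite{LLP}. They observe that a suitable group fixes every member of a one-parameter family of surfaces, so that its point orbits can be read off from the parameter. They then stitch together two members whose irregular intersection numbers compensate each other. Here the family is the pencil of cubic surfaces
\[
\cS_\gamma=\{x\in\F_{q^3}\mid x^{q^2+q+1}=\gamma\},\qquad \gamma\in\F_q\setminus\{0\},
\]
of the affine space $\AG(3,q)=\F_{q^3}$. We collect its members into four orbits, according to the quartic character of $\gamma$, and take the union of two consecutive orbits. The number of points of a single orbit on a line involves the number of points of an elliptic curve. In the union this contribution cancels, and what is left can be evaluated exactly.

These objects have appeared in other contexts. For $p\equiv 3\pmod 4$, the union of two consecutive orbits is the connection set of the Peisert graph on $\F_{q^3}$, see \cite{Pei}. The cyclic group of order $q^2+q+1$ fixing the surfaces $\cS_\gamma$ is the one prescribed by Rodgers in his search for Cameron--Liebler line classes. It underlies both \cite{FMX} and \cite{DDMR}, which are the closest predecessors of the present work, and quartic characters already play a central role in \cite{DDMR}. In those papers the affine sets are derived from tight sets of the Klein quadric, under the assumption $q\equiv5$ or $9\pmod{12}$. The only squares satisfying this assumption are the powers of $9$. We work directly with the points of $\AG(3,q)$, and we need no condition modulo $3$.

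The outcome is very explicit. Let $q=p^{2e}$, where $p\equiv3\pmod4$ is a prime and $p\ge7$, and let $\xi$ be a primitive element of $\F_q$. We will show that
\begin{equation}\label{explicit}
\left\{(x,y)\in\F_q^2 \;\middle|\; 1+\xi x^3+\xi^2y^3-3\xi xy=\xi^j \mbox{ for some } j\equiv0,1 \pmod 4\right\}
\end{equation}
is a set of type $\left(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\right)$ of $\AG(2,q)$, see Theorem~\ref{main} and Corollary~\ref{cor:explicit}.

Section~\ref{sec:construction} contains the construction and the proof of the main theorem. In Section~\ref{sec:known} we compare our sets with the known ones and sort them into equivalence classes. In Section~\ref{sec:further} we describe the associated tactical decomposition of $\PG(3,q)$, and we show that the construction breaks down when $p\equiv1\pmod4$.

\section{Affine two-intersection sets}\label{sec:construction}

Unless otherwise stated, $q\equiv1\pmod4$ is a power of the prime $p$ and $\xi$ is a primitive element of $\F_q$. The letter $i$ is reserved for the complex imaginary unit. Let $\chi$ be the multiplicative character of $\F_q$ with $\chi(\xi)=i$ and let $\eta=\chi^2$ be the quadratic character, with $\chi(0)=\eta(0)=0$. We identify the points of $\AG(3,q)$ with the elements of $E=\F_{q^3}$ and write $O$ for the point $0$. The norm and the trace from $E$ to $\F_q$ are denoted by $\N$ and $\Tr$.

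\subsection{The point orbits of $G$ and the surfaces $\cS_\gamma$ of $\AG(3,q)$}

For $x\in E$ set $w(x)=\chi(\N(x))$, and consider the following groups of affinities of $\AG(3,q)$:
\[
K=\{x\mapsto ax\mid \N(a)=1\}\ \le\ G=\{x\mapsto ax\mid w(a)=1\}.
\]
For $j\in\Z/4\Z$ let
\[
\cP_j=\{x\in E\mid w(x)=i^j\}=\bigcup_{\chi(\gamma)=i^j}\cS_\gamma .
\]

\begin{lemma}\label{orbits}
The following hold.
\begin{itemize}
\item[i)] The point orbits of $K$ are $\{O\}$ and the $q-1$ surfaces $\cS_\gamma$, each of size $q^2+q+1$.
\item[ii)] The point orbits of $G$ are $\{O\}$ and $\cP_0,\cP_1,\cP_2,\cP_3$, each of size $(q^3-1)/4$.
\item[iii)] If $w(a)=i^k$, then $x\mapsto ax$ maps $\cP_j$ to $\cP_{j+k}$.
\end{itemize}
\end{lemma}
\begin{proof}
The maps $\N$ and $w$ are homomorphisms from $E\setminus\{0\}$ onto $\F_q\setminus\{0\}$ and onto $\{\pm1,\pm i\}$, respectively. The sets $\cS_\gamma$ and $\cP_j$ are the cosets of their kernels.
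\end{proof}

\subsection{On the intersection of the orbits $\cP_j$ with the lines of $\AG(3,q)$}

For a line $\ell$ of $\AG(3,q)$ put $n_j=|\ell\cap\cP_j|$ and
\begin{equation}\label{defS}
S(\ell)=\sum_{x\in\ell}w(x)=(n_0-n_2)+(n_1-n_3)\,i .
\end{equation}

\begin{lemma}\label{lines}
Let $\ell$ be a line of $\AG(3,q)$.
\begin{itemize}
\item[i)] If $O\in\ell$, then $n_j=(q-1)/4$ for every $j$.
\item[ii)] If $O\notin\ell$, then $n_0+n_1=\frac12\left(q+\re S(\ell)+\im S(\ell)\right)$.
\item[iii)] If $O\notin\ell$, then there are $u\in\{\pm1,\pm i\}$ and a monic irreducible polynomial $f\in\F_q[X]$ of degree three such that $S(\ell)=u\sum_{t\in\F_q}\chi(f(t))$.
\end{itemize}
\end{lemma}
\begin{proof}
If $O\in\ell$, then $\ell=\{tb\mid t\in\F_q\}$ for some $b\ne0$, and $w(tb)=\chi^3(t)w(b)$. Since $\chi^3$ has order four, \emph{i)} follows.

If $O\notin\ell$, then $n_0+n_1+n_2+n_3=q$, which together with \eqref{defS} gives \emph{ii)}. Moreover $\ell=\{b(t-\theta)\mid t\in\F_q\}$ for some $b\neq0$ and $\theta\in E\setminus\F_q$. The minimal polynomial $f$ of $\theta$ over $\F_q$ has degree three, and $\N(t-\theta)=f(t)$ for $t\in\F_q$. Hence \emph{iii)} holds with $u=w(b)$.
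\end{proof}

\subsection{Some auxiliary character sums}

Our next aim is to evaluate the sum in Lemma~\ref{lines} \emph{iii)}. If $F$ is a finite extension of $\F_q$, we write $\chi_F$ and $\eta_F$ for the compositions of $\chi$ and $\eta$ with the norm from $F$ to $\F_q$. Thus $\eta_F=\chi_F^2$ is the quadratic character of $F$, and $\eta_F(-1)=1$. Consider the Jacobi sums
\[
J_F=\sum_{v\in F}\chi_F(v)\eta_F(1-v),\qquad J=J_{\F_q}\in\Z[i].
\]
We rely on three classical facts.

\begin{lemma}[{\cite[Theorems 5.22, 5.26 and 5.39]{LN}}]\label{known}
The following hold.
\begin{itemize}
\item[i)] $|J|^2=q$.
\item[ii)] If $F=\F_{q^s}$, then $J_F=-(-J)^s$.
\item[iii)] If $f\in\F_q[X]$ is a monic cubic with three distinct roots in its splitting field, then there are complex numbers $\alpha,\beta$ such that, for every $s\ge1$ and $F=\F_{q^s}$,
\[
\sum_{t\in F}\chi_F(f(t))=-\alpha^s-\beta^s .
\]
\end{itemize}
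\end{lemma}

We first deal with certain reducible cubics. The next identity is of a familiar kind: it is a finite field version of the evaluation of a hypergeometric function with dihedral monodromy, see \cite{FLRST} for such formulas.

\begin{lemma}\label{split}
Let $F$ be a finite extension of $\F_q$ and let $B,c\in F$, with $c\ne0$ and $B\ne\pm2c$. Then
\[
\sum_{z\in F}\chi_F(z^3+Bz^2+c^2z)=\left(\overline{\chi_F}(B+2c)+\overline{\chi_F}(B-2c)\right)J_F .
\]
\end{lemma}
\begin{proof}
For $z\ne0$ put $v(z)=z+B+c^2/z$. Then $z^3+Bz^2+c^2z=z^2v(z)$, so the sum equals
\[
\sum_{v\in F}\chi_F(v)M(v),\qquad\mbox{where}\quad M(v)=\sum_{z\neq0,\ v(z)=v}\eta_F(z).
\]
We claim that
\begin{equation}\label{fibre}
M(v)=\eta_F(v-B-2c)+\eta_F(v-B+2c).
\end{equation}
The elements $z$ with $v(z)=v$ are the roots in $F$ of $X^2-(v-B)X+c^2$, whose discriminant is $\Delta=(v-B-2c)(v-B+2c)$. Each of them satisfies
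\begin{equation}\label{squares}
z(v-B-2c)=(z-c)^2,\qquad z(v-B+2c)=(z+c)^2 .
\end{equation}
If $\Delta$ is a non-square, then there are no roots and the two terms on the right hand side of \eqref{fibre} cancel. If $\Delta$ is a non-zero square, then there are two roots, and by \eqref{squares} both satisfy $\eta_F(z)=\eta_F(v-B-2c)=\eta_F(v-B+2c)$. If $\Delta=0$, then $v-B=\pm2c$, the only root is $\pm c$, and the right hand side of \eqref{fibre} is $\eta_F(\pm4c)=\eta_F(\pm c)$. This proves the claim.

Finally, for $a\in F\setminus\{0\}$, the substitution $v\mapsto av$ gives
\[
\sum_{v\in F}\chi_F(v)\eta_F(v-a)=\chi_F(a)\eta_F(-a)J_F=\overline{\chi_F}(a)J_F .
\]
It remains to apply this formula with $a=B+2c$ and with $a=B-2c$.
\end{proof}

An irreducible cubic takes the shape of Lemma~\ref{split} over $E$. This determines the numbers $\alpha,\beta$ up to cube roots of unity, and a parity argument does the rest.

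\begin{prop}\label{cubic}
If $f\in\F_q[X]$ is monic and irreducible of degree three, then
\[
\sum_{t\in\F_q}\chi(f(t))\in\{J,\,iJ,\,-J,\,-iJ\}.
\]
\end{prop}
\begin{proof}
Denote the sum by $S$. Let $\theta\in E$ be a root of $f$ and set $d=\theta-\theta^q\ne0$. Then $d^{q^2}=\theta^{q^2}-\theta$ and $d+d^q+d^{q^2}=0$. Since $-1$ is a square and $q^2+1$ is even, there is $c\in E\setminus\{0\}$ with $c^2=-d^{q^2+1}$. Setting $B=d-d^{q^2}$, we have
\[
f(\theta+X)=X(X+d)(X-d^{q^2})=X^3+BX^2+c^2X
\]
and
\[
(B+2c)(B-2c)=(d+d^{q^2})^2=d^{2q}\ne0 .
\]
Hence $\varepsilon_1=\overline{\chi_E}(B+2c)$ and $\varepsilon_2=\overline{\chi_E}(B-2c)$ are fourth roots of unity with $\varepsilon_1\varepsilon_2=\eta_E(d^q)=\pm1$. As $\varepsilon_2^2=\pm1$, it follows that $\varepsilon_1/\varepsilon_2=\pm1$.

Let $\alpha,\beta$ be as in Lemma~\ref{known} \emph{iii)} and let $F=\F_{q^{3n}}$, $n\ge1$. For $a\in E$ we have $\chi_F(a)=\chi_E(a)^n$. By Lemma~\ref{split} and Lemma~\ref{known} \emph{ii)},
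\[
\alpha^{3n}+\beta^{3n}=-\sum_{z\in F}\chi_F(f(\theta+z))=-(\varepsilon_1^n+\varepsilon_2^n)J_F=(-\varepsilon_1J^3)^n+(-\varepsilon_2J^3)^n .
\]
An unordered pair of complex numbers is determined by its first two power sums. Therefore we may assume that $\alpha^3=-\varepsilon_1J^3$ and $\beta^3=-\varepsilon_2J^3$. In other words $\alpha=-\zeta_1J$ and $\beta=-\zeta_2J$, where $\zeta_1^3=\varepsilon_1$ and $\zeta_2^3=\varepsilon_2$, and so
\[
S=-\alpha-\beta=(\zeta_1+\zeta_2)J .
\]
Here $\zeta_1,\zeta_2$ are roots of unity and $(\zeta_1/\zeta_2)^6=1$. By Lemma~\ref{known} \emph{i)},
\begin{equation}\label{fourvalues}
|S|^2=q\,|1+\zeta_1/\zeta_2|^2\in\{0,\,q,\,3q,\,4q\}.
\end{equation}

On the other hand, $f$ has no root in $\F_q$, so $S$ is a sum of $q$ elements of $\{\pm1,\pm i\}$. Thus $\re S+\im S$ is odd and $|S|^2\equiv1\pmod4$. Since $q\equiv1\pmod4$, the only possibility in \eqref{fourvalues} is $|S|^2=q$. Consequently $S/J=\zeta_1+\zeta_2$ is an algebraic integer of $\mathbb Q(i)$ of absolute value one, that is, one of $\pm1,\pm i$.
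\end{proof}

Combining Lemma~\ref{lines} \emph{iii)} and Proposition~\ref{cubic} we obtain the following.

\begin{cor}\label{linesum}
If $\ell$ is a line of $\AG(3,q)$ not through $O$, then $S(\ell)\in\{\pm J,\pm iJ\}$.
\end{cor}

\subsection{The construction}

We now stitch the orbits in pairs, by setting
\[
\cX=\cP_0\cup\cP_1,\qquad \cX'=\cP_2\cup\cP_3 .
\]
Note that if $p\equiv3\pmod4$, then $q\equiv1\pmod4$ holds precisely when $q$ is an even power of $p$. In this case we write $r=\sqrt q$.

\begin{lemma}\label{inert}
If $p\equiv3\pmod4$ and $\ell$ is a line of $\AG(3,q)$ not through $O$, then $S(\ell)\in\{\pm r,\pm ir\}$.
\end{lemma}
\begin{proof}
The prime $p$ remains prime in the unique factorization domain $\Z[i]$. Since $J\overline J=r^2$ is a power of $p$, the number $J$ is a unit multiple of $r$. Now apply Corollary~\ref{linesum}.
\end{proof}

By \eqref{defS}, Lemma~\ref{lines} \emph{ii)} and Lemma~\ref{inert}, every line not through $O$ is described by one of the rows of Table~\ref{table1}.

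\begin{table}[ht]
\caption{Point-orbit distributions of the lines not through $O$, for $p\equiv3\pmod4$.}\label{table1}
\medskip
\centering
\begin{tabular}{c||c|c|c|c}
$S(\ell)$ & $n_0-n_2$ & $n_1-n_3$ & $|\ell\cap\cX|$ & $|\ell\cap\cX'|$\\
\hline\hline
$r$ & $r$ & $0$ & $(q+r)/2$ & $(q-r)/2$\\ \hline
$ir$ & $0$ & $r$ & $(q+r)/2$ & $(q-r)/2$\\ \hline
$-r$ & $-r$ & $0$ & $(q-r)/2$ & $(q+r)/2$\\ \hline
$-ir$ & $0$ & $-r$ & $(q-r)/2$ & $(q+r)/2$
\end{tabular}
\end{table}

We also need a standard double count. In an affine plane $\pi$ of order $q$, a point lies on $q+1$ lines and two distinct points lie on one line. Hence, for every complex function $g$ on $\pi$ and every point $P\in\pi$, writing $T=\sum_{x\in\pi}g(x)$, we have
\begin{equation}\label{count}
\sum_{\ell\subset\pi}\Big|\sum_{x\in\ell}g(x)\Big|^2=|T|^2+q\sum_{x\in\pi}|g(x)|^2,
\qquad
\sum_{\ell\ni P}\ \sum_{x\in\ell}g(x)=T+q\,g(P).
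\end{equation}

\begin{lemma}\label{size}
Let $\pi$ be any affine plane of square order $q=r^2$, and let $\cY\subseteq\pi$ meet every line in $(q-r)/2$ or $(q+r)/2$ points. Then $|\cY|=(q^2\pm q)/2$, both intersection numbers occur in every parallel class, and $q$ is odd.
\end{lemma}
\begin{proof}
Let $g$ be $1$ on $\cY$ and $-1$ elsewhere, so that $g$ has sum $\pm r$ on every line. The first identity in \eqref{count} reads $(q^2+q)q=T^2+q^3$. Thus $T=\pm q$ and $|\cY|=(q^2\pm q)/2$. The $q$ line sums of a parallel class add up to $T$, and $|T|<qr$, so they are not all equal. By the second identity, the $q+1$ line sums through a point add up to $0$ or $\pm2r^2$. This is an even multiple of $r$, so $q+1$ is even.
\end{proof}

\begin{theorem}\label{main}
Let $p\equiv3\pmod4$ be a prime and let $q=p^{2e}$, $e\ge1$. If $\pi$ is a plane of $\AG(3,q)$ not through $O$, then $\cX\cap\pi$ is a set of type
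\[
\left(\frac{q-\sqrt q}{2},\ \frac{q+\sqrt q}{2}\right)
\]
of $\pi\simeq\AG(2,q)$. The same holds for its complement $\cX'\cap\pi$, and the sizes of the two sets are $(q^2-q)/2$ and $(q^2+q)/2$, in some order.
\end{theorem}
\begin{proof}
No line of $\pi$ passes through $O$. Hence the statement follows from the last two columns of Table~\ref{table1} and from Lemma~\ref{size}.
\end{proof}

\begin{cor}\label{cor:explicit}
If moreover $p\ge7$, then the set \eqref{explicit} is of type $\left(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\right)$ in $\AG(2,q)$.
\end{cor}
\begin{proof}
Since $q$ is a square coprime to $3$, we have $q\equiv1\pmod3$, and $X^3-\xi$ is irreducible over $\F_q$. Let $\theta\in E$ be one of its roots. The plane $\{1+x\theta+y\theta^2\mid x,y\in\F_q\}$ does not contain $O$, and $\N(1+x\theta+y\theta^2)=1+\xi x^3+\xi^2y^3-3\xi xy$.
\end{proof}

\section{The earlier examples and the equivalence problem}\label{sec:known}

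We are aware of the following two-intersection sets in affine planes of odd order.

\paragraph*{Examples found by computer}
These are the sets of type $(3,6)$ in the affine planes of order $9$, which have $36$ or $45$ points \cite{PR}, and a set of type $(36,45)$ in $\AG(2,81)$ \cite{Rod}.

\paragraph*{The family in characteristic three}
For every $e\ge1$ there is a set of type $\left((3^{2e}-3^e)/2,(3^{2e}+3^e)/2\right)$ in $\AG(2,3^{2e})$, see \cite{DDMR,FMX}.

\medskip

For $p=3$, Theorem~\ref{main} gives another proof of the latter existence result, and we do not claim that the resulting sets are new. For $p\ge7$ our sets lie in planes of orders for which no example was available. The smallest ones are of type $(21,28)$ in $\AG(2,49)$, of type $(55,66)$ in $\AG(2,121)$ and of type $(171,190)$ in $\AG(2,361)$. It remains to see how they depend on the choice of the plane $\pi$.

\begin{prop}\label{equivalence}
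For a given $q$, the sets of Theorem~\ref{main} form exactly two classes under isomorphisms of affine planes, and complementation interchanges these classes.
\end{prop}
\begin{proof}
The planes not through $O$ are the sets $\pi_a=\{x\in E\mid\Tr(ax)=1\}$, $a\ne0$. By Lemma~\ref{orbits} \emph{iii)}, the map $x\mapsto ax$ sends $\pi_a$ to $\pi_1$, and it sends each of $\cX\cap\pi_a$ and $\cX'\cap\pi_a$ to one of the four sets $\cY_j=(\cP_j\cup\cP_{j+1})\cap\pi_1$. The collineation $x\mapsto x^p$ fixes $\pi_1$ and, as $p\equiv-1\pmod4$, it maps $\cP_j$ to $\cP_{-j}$. Hence it maps $\cY_0$ to $\cY_3$ and $\cY_2$ to $\cY_1$. Finally, $\cY_0$ and $\cY_2$ are complementary and have different sizes.
\end{proof}

\section{Further incidence properties}\label{sec:further}

\subsection{A tactical decomposition of $\PG(3,q)$}

Partitions of the points and of the lines of $\PG(3,q)$ form a \emph{tactical decomposition} if the number of points of each class on a line depends only on the class of the line, and the number of lines of each class through a point depends only on the class of the point. The decomposition is \emph{symmetric} if there are as many point classes as line classes. Cameron and Liebler \cite{CL} conjectured that a symmetric decomposition is of one of a few obvious kinds. Counterexamples with four classes were given in \cite{DDMR} for $q=3^{2e}$. Table~\ref{table1} yields decompositions of this kind in every characteristic $p\equiv3\pmod4$.

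Let $p\equiv 3\pmod 4$ and embed $\AG(3,q)$ in $\PG(3,q)$, with plane at infinity $\pi_\infty$. Let $\cL_O$ be the set of lines through $O$ and let $\cL_\infty$ be the set of lines of $\pi_\infty$. Divide the remaining lines into two sets $\cL_+$ and $\cL_-$, according as they meet $\cX$ in $(q+r)/2$ or in $(q-r)/2$ points.

\begin{prop}\label{tactical}
The point classes $\{O\}$, $\pi_\infty$, $\cX$, $\cX'$ and the line classes $\cL_O$, $\cL_\infty$, $\cL_+$, $\cL_-$ form a symmetric tactical decomposition of $\PG(3,q)$. The numbers of lines through a point are given in Table~\ref{table2}.
\end{prop}
\begin{proof}
The number of points of each class on a line is given by Lemma~\ref{lines} \emph{i)} and Table~\ref{table1}. In Table~\ref{table2}, the first row and the first two columns are clear.

Let $g$ be $1$ on $\cX$, $-1$ on $\cX'$ and $0$ at $O$. Then $g$ has sum $0$ on $\AG(3,q)$, sum $0$ on the affine points of a line of $\cL_O$, and sum $\pm r$ on the affine points of a line of $\cL_\pm$. Let $N_\pm$ be the number of lines of $\cL_\pm$ through a point $P\neq O$. If $P\in\pi_\infty$, then the affine lines through $P$ partition $\AG(3,q)$, so $N_++N_-=q^2-1$ and $r(N_+-N_-)=0$. If $P$ is affine, then $N_++N_-=q^2+q$, and summing $g$ over the $q^2+q+1$ lines through $P$ gives $r(N_+-N_-)=(q^2+q)g(P)$. The remaining entries follow.
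\end{proof}

\begin{table}[ht]
\caption{Line-class distributions of the points of $\PG(3,q)$, for $p\equiv3\pmod4$.}\label{table2}
\medskip
\centering
\begin{tabular}{c||c|c|c|c}
 & $\cL_O$ & $\cL_\infty$ & $\cL_+$ & $\cL_-$\\
\hline\hline
$O$ & $q^2+q+1$ & $0$ & $0$ & $0$\\ \hline
$\pi_\infty$ & $1$ & $q+1$ & $(q^2-1)/2$ & $(q^2-1)/2$\\ \hline
$\cX$ & $1$ & $0$ & $(q+1)(q+r)/2$ & $(q+1)(q-r)/2$\\ \hline
$\cX'$ & $1$ & $0$ & $(q+1)(q-r)/2$ & $(q+1)(q+r)/2$
\end{tabular}
\end{table}

\subsection{On the characteristics $p\equiv1\pmod4$}

Corollary~\ref{linesum} holds for every $q\equiv1\pmod4$. Nevertheless, the hypothesis on $p$ in Theorem~\ref{main} cannot be dropped.

\begin{prop}\label{splitprime}
Let $p\equiv1\pmod4$, write $J=a+bi$, and let $\pi$ be a plane of $\AG(3,q)$ not through $O$. Then the number of points of $\cX$ on a line of $\pi$ is one of the four distinct numbers $(q\pm a\pm b)/2$, and at least three of them occur.
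\end{prop}
\begin{proof}
Let $q=p^h$. The character $\chi$ is the lift of a quartic character of $\F_p$. By Lemma~\ref{known}, applied over $\F_p$, we have $J=-(-J_0)^h$, where $J_0\in\Z[i]$ has norm $p$. The Gaussian primes $J_0$ and $\overline{J_0}$ are not associates, so neither are $J$ and $\overline J$. Hence $ab\ne0$ and $a\ne\pm b$. By Corollary~\ref{linesum} and Lemma~\ref{lines} \emph{ii)}, the four possible values of $S(\ell)$ correspond to the four distinct numbers $(q\pm a\pm b)/2$.

Let $T=\sum_{x\in\pi}w(x)$. Since $|S(\ell)|^2=q$ for each line $\ell$ of $\pi$, the first identity in \eqref{count} gives $|T|=q$. Suppose that $S(\ell)$ takes at most two values on the lines of $\pi$. Then, for some $u\in\{\pm1,\pm i\}$, these values lie in $\{uJ,iuJ\}$ or in $\{uJ,-uJ\}$. In the former case, summing over a parallel class gives $T=(k+(q-k)i)uJ$ for some integer $k$, whence $|T|^2\ge q^3/2>q^2$, a contradiction. In the latter case, summing over a parallel class and over the lines of $\pi$ through a point $P$ shows that $T$ and $T+q\,w(P)$ are real multiples of $uJ$. Then so is $w(P)\in\{\pm1,\pm i\}$, which contradicts $ab\ne0$.
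\end{proof}

\section{Concluding remarks}

By stitching orbits in a pencil of cubic surfaces, we have shown that affine planes of odd order contain two-intersection sets in infinitely many characteristics. By Lemma~\ref{size}, a set of type $\left(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\right)$ can exist in $\AG(2,q)$ only if $q$ is an odd square. By Theorem~\ref{main}, this condition is sufficient whenever the characteristic is congruent to $3$ modulo $4$.

We do not know whether such sets exist in characteristic $p\equiv1\pmod4$. Proposition~\ref{splitprime} shows that the plane sections of $\cX$ considered here do not provide them. The smallest case not covered by our results is that of a set of type $(10,15)$ in $\AG(2,25)$.

\end{document}
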